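# Exchange moves on iterated torus knots, revisited

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Menasco asserted in [M1] that all iterated torus knots, or *cable knots*, are exchange reducible, and hence transversally simple by [BW]. Etnyre and Honda [EH2] found a counterexample, and the addendum [M2] gave a corrected theorem. Its proof continues the long foliation analysis of [M1]. This note gives a shorter proof that uses no lemma of either paper.

We first fix some language. Let $\mathbf A$ be the $z$-axis together with $\infty$, and let $H_\theta$ be the disc fibers of its complement. We treat $\theta$ as time and write $n(K)$ for the index of a closed braid $K$. To *move* $K$ is to change it by braid isotopies and exchange moves, whose strands may be weighted as in [M2]. We say $K$ *reduces* to $K'$ if moves and $\pm$-destabilizations take $K$ to $K'$. It is *irreducible* if it reduces to no braid of lower index.

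Let $K_0$ be the unknot and $K_j$ the $(p_j,q_j)$ cable of $K_{j-1}$. Here $p_j\ge2$ is the longitudinal winding and $p_1<|q_1|$. A *braided cable* of a closed braid $X$ is a closed braid on the boundary of a thin neighborhood of $X$. Iterated braided cabling of the 1-braid gives the *standard braid* of $K_h$, which has minimal index [S].

We need only the case $k=0$ of the *rectangular block presentations* of [M2]. Such a presentation of $X$ is a cyclic chain of discs $R_i$ in the region $\rho\ge1$, through which $X$ runs in order. For $\theta_i\le\theta\le\theta_{i+1}$, the disc $R_i$ meets $H_\theta$ in an arc joining the heights $z_i$ and $z_{i+1}$ on the cylinder $\rho=1$. The $\theta_i$ are distinct, as are the $z_i$, and the discs are disjoint except that consecutive ones share a corner. So the leaf $\lambda_i$ at time $\theta_i$ meets the cylinder at heights $z_{i-1},z_i,z_{i+1}$, which we read cyclically.

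The presentation has *homogeneous twisting* if these triples all have the same cyclic orientation. Say that a leaf *obstructs* a later one if two things hold: the last point of the later leaf lies between the first two points of the earlier, and the first point of the earlier lies between the last two of the later. The presentation is *interlocking* if each $\lambda_i$ is joined to $\lambda_{i+1}$ by a chain of leaves at intermediate times, each member obstructing the next. (In condition (iv) of [M2] we read the first endpoint for the last, as its trefoil example requires.)

**Theorem 1.** *Let $K$ be a closed braid representing $K_h$. Either $K$ reduces to the standard braid, or $h\ge2$ and $K$ reduces to an iterated cabling of a braid that is itself a cable knot and admits an interlocking homogeneous twisting rectangular block presentation. In particular, torus knots are exchange reducible.*

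More exactly, in the second case the secondary braid can be taken to be the standard braid of $K_1$. Moreover $K$ reduces to an iterated braided cable of a closed braid of type $K_j$, $j\ge2$, lying on a checkerboard-tiled peripheral torus of $K_{j-1}$ whose outermost arcs all lie on one side.

Cabling in Theorem 1 is an operation on knot types, as in the precise restatement that follows the theorem in [M2]. In this form the main difficulty is the assertion about torus knots. The argument in [M2] aims at something further: that the checkerboard torus itself bounds a neighborhood of the blocks and their attached discs. **We do not prove that identification.** A reader who counts it as part of the theorem should regard our second alternative as weaker.

Besides elementary braid foliation theory [BF], [IK], we quote three results.

**(A)** Two disjoint closed braids that are parallel across an embedded annulus reduce to closed braids of equal index [LM, §3]. So if one is irreducible, its index is at most that of the other.

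**(B)** Every closed braid representing the unknot reduces to the 1-braid [BM1].

**(C)** A Legendrian knot of genus $g$ in the standard contact $S^3$ has $tb\le 2g-1$ [B].

There is another route to torus knots, through their Legendrian classification [EH1] and the bypass theorem of Dynnikov and Prasolov [DP]. Hsueh and Kegel [HK] use it for grid diagrams. We use neither result.

Several ideas below are borrowed. Using both meridian discs, arranging their boundary singularities in two runs, and sliding a configuration along the torus all come from [M1], [M2]. The staircase picture of a checkerboard torus is Ng's [N]. Lemma 2 is the Birman–Menasco exchange move in the style of Dynnikov [D], and Lemma 5 uses Thurston's height functions [T]. Proposition 8 is modeled on the overtwisted disc formed by two opposite bypasses [H]. The main saving is that we look for one outermost arc on each side of the torus and show that the two cannot coexist.

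In §2 we standardize the torus, and in §3 we study its outermost arcs. Theorem 1 is proved in §4, using presentations constructed in §5.

## 2 Standardizing the cabling torus

In §§2–3, $K$ is a knotted, irreducible closed braid on a torus $\mathcal T$. The fibers foliate $\mathcal T$, and $K$ is a closed transversal. A surface is *tiled* if its foliation is generic and has no circles or local extrema. Finger moves away from $K$ make $\mathcal T$ tiled [IK, Theorem 2.5 and Proposition 2.6].

Then $\mathcal T$ is a union of square tiles, one for each saddle. The *vertices* are the signed points of $\mathcal T\cap\mathbf A$. An *edge* is a family of $\mathbf b$-arcs with the same ends. At each saddle two edges die and two are born, so every edge has a *birth partner* and a *death partner*. Its two saddles have the same sign exactly when these partners lie on opposite sides of it.

Two points of a fiber *see* each other if they can be joined in that fiber without crossing the surfaces under consideration. Given a vertex $v$, order $\mathbf A\setminus v$ starting from $v$ in either direction, and write $w^*$ for a point just before $w$. We will use the following repeatedly.

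> (∗) A point just after $v$ sees $w^*$ during the life of an edge $vw$. When $vw$ is replaced by $vw'$, it sees the nearer of $w^*,w'^*$ for a short time on both sides of the saddle.

A *wall* is a family of arcs with fixed ends on $\mathbf A$, one in each fiber of a time interval. It cuts the union of these fibers in two. We may *re-time* one half by reparametrizing $\theta$ there and interpolating in a thin collar. If $K$ misses the wall, this is a braid isotopy. If a surface misses the wall, its foliation is unchanged.

A transversal's passage through an edge $f$ is *straight* if the preceding and following edges meet $f$ at different ends. Otherwise it is a *U-turn*. There are two kinds of straight passage, and they cross each other.

**Flips.** Suppose a wall, lasting slightly longer than $f$, meets the surface in a single straight passage $\tau$ through $f$ and separates the two saddles of $f$. Re-timing reverses the order of these saddles. In the hexagon formed by their tiles, $f$ is replaced by another diagonal, so both ends of $f$ drop in valence. If $K$ makes no straight passage of the other kind, we can choose $\tau$ disjoint from $K$. When the saddles have the same sign, a wall running alongside $f$ exists for either kind of $\tau$. Such an edge can therefore always be flipped.

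**Caps.** A *cap* is an edge whose ends are adjacent on $\mathbf A$. Suppose $K$ misses a cap and no other edge has the same ends. Pushing the cap across $\mathbf A$ then deletes two vertices and two tiles, and leaves the surface tiled.

**Lemma 2.** *Suppose the circle of times is covered by open intervals $J_1,\dots,J_r$, in cyclic order, and that $a\in\mathbf A$ sees $b_i\in\mathbf A$ during $J_i$. Order $\mathbf A\setminus a$ starting from $a$, and suppose $b_1,\dots,b_r$ is monotone, with nearest point $b$ and farthest point $c$. Then a move that changes no foliation transfers all vertices between $a$ and $b$ to a small neighborhood of $c$.*

**Proof.** If $r=2$, the walls $ab$ and $ac$ form the configuration of a valence two vertex, and this is the associated exchange move [BF], [BM2, §3.3]. While the wall $ab$ is present, the half-disc it cuts off is carried to $c$. At other times the half-disc cut off by $ac$ is rotated to give the same order.

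For $r>2$ we may assume, by symmetry in time, that the $b_i$ decrease. Take a wall $ab_2$ beginning in $J_1$ and ending in $J_3$. Re-time the half containing $b_3$ so that everything there happens at the start. Now $a$ sees $b_3$ before $J_1$ ends, and $b_2$ can be dropped. ◇

**Lemma 3.** *Any union of closed transversals of $\mathcal T$ homologous to $K$ has index at least $n(K)$.*

**Proof.** After its crossings are smoothed, such a union has a component homologous to $K$. Choose an embedded connected transversal $L$ in this class with least index and, subject to that, fewest intersections with $K$. If $L$ misses $K$, apply (A).

Otherwise $L-K$ bounds a 2-chain. Let $\Omega$ be a region of largest multiplicity. Its boundary runs forward along $L$ and backward along $K$. So $K+\partial\Omega$ and $L-\partial\Omega$ are unions of transversals, with total index $n(K)+n(L)$. After rounding corners, the first misses $K$ and the second meets $K$ less often than $L$ does. By (A) the first has index at least $n(K)$. The second then contradicts the choice of $L$. ◇

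From now on, $\mathcal T$ has the fewest vertices among all tiled positions reachable by moving $K$ and isotoping $\mathcal T$.

**Proposition 4.** *Every such $\mathcal T$ is a checkerboard: all vertices have valence four, and adjacent tiles have opposite signs.*

**Proof.** Valences are at least two and average four. Suppose $v$ has valence two. If $K$ crossed both edges at $v$, subtracting a small circle about $v$ from its crossing numbers would contradict Lemma 3. So $K$ misses one of them. By (∗) and Lemma 2 we can make that edge a cap and remove it, contrary to minimality.

A vertex of valence three has two adjacent tiles of the same sign, and a flip makes its valence two. So all valences are four. Flipping an edge between tiles of the same sign would now create valence three. ◇

Thus $\mathcal T$ is a flat square-tiled torus. Assign each edge a class N, S, E or W according to the direction in which transversals cross it. Each tile and each vertex has one edge of each class. Both partners of an edge lie on one side of $\mathcal T$, and we say the edge *faces* that side. Classes N and S face one side, and E and W face the other. A *staircase* is a closed transversal alternating between two fixed classes, such as NE.

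Regard the N edges as lattice points, the E edges as unit steps to the right, and the W edges as unit steps upward. This identifies $\mathcal T$ with $\mathbb R^2/\Lambda$, where $\Lambda=H_1(\mathcal T)\subset\mathbb Z^2$ has some index $l$. Each unit cell contains one S edge. The transversals missing all S edges are the paths that go right and up. The NE staircases are the rows, and the NW staircases are the columns. The other three quadrants of directions are described in the same way by permuting the classes.

We name the classes so that $K$ has homology class $(x,y)$ with $x\ge y\ge0$.

**Lemma 5.** *The braid $K$ misses every S edge. Keeping $\mathcal T$ fixed, we can move $K$ to miss any given W edge. If $y>0$ and there are at least two rows, we can instead move it to miss any given E edge.*

**Proof.** One leaf from each S edge gives a 1-chain with the same boundary as $\mathcal T\cap H_\theta$. So the index of a transversal minus its number of S crossings depends only on its homology class. Some transversal of class $(x,y)$ has no S crossings. By Lemma 3, neither does $K$.

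If $y=0$, then $K$ is a row and misses all W edges. Let $y>0$. Encode $K$ by an integer function $\eta$ on the cells of $\mathbb R^2$, whose jump across an edge is the number of strands there. It is nondecreasing to the right and downward, and has the same periods under $\Lambda$ as
$$\eta_0(i,j)=(yi-xj)/l .$$
Conversely, every such function encodes a closed transversal of class $(x,y)$.

Suppose a cell is higher than both its left and upper neighbors. Lowering it by one pushes a U-turn of $K$ across the S edge in that cell and its two ends. This is the $(\mathbf a,\mathbf b)$ exchange move of [BF].

These moves connect $\eta$ to any other such function $\eta'$. Add a constant so that $\eta\ge\eta'$, and take a cell where $\eta-\eta'$ is largest. If its left or upper neighbor has the same value of $\eta$, then $\eta-\eta'$ is largest there too, and we step to it. This walk cannot close up on $\mathcal T$, because $x,y>0$. So it ends at a cell that can be lowered, and we repeat until $\eta=\eta'$.

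It remains to find a real monotone function with these periods and no jump across the given edge. Its integer part will serve as $\eta'$. For a W edge, lower $\eta_0$ by $y/l$ on the cell to its right. The cell to its left is a different cell of $\mathcal T$, since consecutive edges cannot share both ends. Monotonicity survives because $x\ge y$. For an E edge, put all the vertical jumps of $\eta_0$ on another row. ◇

## 3 Outermost arcs of a checkerboard torus

Let $V$ and $V'$ be the two sides of $\mathcal T$. A cap *of $V$* is one that cuts off an empty half-disc in $V$. It faces $V'$, and the two edges born at its death face $V$.

Let $e_0,e_1,e_2,e_3$ be the edges at a vertex $v$ in order of time, with $e_i=vw_i$ and $e_1$ facing $V$. Order $\mathbf A\setminus v$ by leaving $v$ into $V$. Regions of $V$ merge when $e_1$ and $e_3$ are born and split when they die, so
$$w_0,\,w_2\;<\;w_1,\,w_3. \tag{1}$$

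Call $e_1$ *shielded at $v$* if some $u\in\mathbf A$ with $w_2<u<w_0$ sees $e_1$ throughout its life. The arcs from $u$ to $e_1$ then separate its partners. Continued across $e_1$ to the axis, they form a wall for a flip. So a shielded edge that $K$ misses can be flipped.

Conversely, suppose a family of arcs in $V$ joins a fixed point of $\mathbf A$ to the points of a straight passage through $e_1$. Then $e_1$ is shielded at one of its ends.

**Lemma 6.** (a) *If $e_1$ is shielded at $v$, a move makes $e_2$ a cap of $V$. It changes neither the tiling nor the caps of $V'$.*

(b) *Let $e_1$ and $g$ be born at the death of a cap of $V$, and let $v$ be the end of $e_1$ not on that cap. If $e_1$ dies before $g$, it is shielded at $v$, and its death partner has both ends before $w_0$. If they die together, the conclusion of* (a) *still holds.*

**Proof.** (a) By (∗), a point just after $v$ sees $w_3^*,w_0^*,u,w_2^*$ in turn. By (1) these decrease. Lemma 2 transfers the vertices between $v$ and $w_2$ to $w_3^*$. The axis is cut only at points of $V$, so the caps of $V'$ are unaffected.

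(b) One end of $g$ is $w_0$ and the other is adjacent to $w_1$. So $u=w_0^*$ sees $e_1$ while both edges live. The death partner of $e_1$ is therefore either $g$ or an edge with both ends before $w_0$. In the second case $w_2<u$. In the first, $w_2=w_0$ and the proof of (a) applies unchanged. ◇

**Lemma 7.** *If the two edges born at the death of a cap of $V$ die together, then $V$ is a solid torus and $K$ can be moved to a braided cable of its core.*

**Proof.** Two tiles share a pair of opposite sides. By translation symmetry, the edges facing $V$ all come in such pairs. The remaining edges come in pairs with the same two ends, and we call these pairs of vertices *beads*. There are $l$ beads, joined in a ring.

Start at the given cap and apply Lemma 6 around the ring. Each step empties the interval of one bead into that of the next. The last bead is empty on arrival. Indeed both its neighbors are empty, so vertices inside it could not be joined to the rest of $\mathcal T$. Thus both edges of every bead are caps, and $V$ is a thin tube.

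If $K$ misses one class of these caps, push that class across $\mathbf A$. This removes every vertex and every saddle, and $V$ becomes a neighborhood of a closed braid. By Lemma 5 this settles the case where the beads carry the classes N and S.

Otherwise they carry E and W. Then $\mu=(1,1)$ is a meridian and the row $\lambda=(l,0)$ is a longitude. We have $K=p\lambda+y\mu$, with $p>0$ since $K$ is knotted. The index is additive on paths going right and up, so $n(K)=p\,n(\lambda)+y\,n(\mu)$. Push $\lambda$ into $V$. It has a braided cable of index $p\,n(\lambda)$ that is parallel to $K$ across an annulus. By (A), $y=0$. So $K$ misses the W caps. ◇

**Proposition 8.** *If both sides of $\mathcal T$ have caps, then $K$ can be moved to a braided cable of the core of one side.*

**Proof.** Suppose not. By Lemma 7, in every position we reach, the two successors of a cap die at different saddles. In particular, no second edge has the same ends as a cap. So by minimality $K$ cannot be moved to miss a cap. By Lemma 5, every cap has class N or E.

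The successor that dies first is shielded, by Lemma 6(b). If it had class S or W, we could move $K$ off it and flip it, contradicting Proposition 4. Hence:

> (∗∗) The successor of a cap that dies first is the next edge of its NE staircase.

By Lemma 6(a), a cap can therefore be advanced two edges along its staircase without disturbing the caps of the other side.

Take one cap on each side. One has class N and the other class E. They lie on the same NE staircase. For otherwise, if $y=0$ then $K$ misses one of them, and if $y>0$ then Lemma 5 moves $K$ off the E cap.

Advance the cap of $V$ until the next edge $e_1$ is the cap of $V'$, and use the notation of Lemma 6(b). The death partner of $e_1$ is an edge $w_2t$ with $t<w_0$. The edges born at that saddle are $e_2=vw_2$ and $tw_1$. By (∗∗) applied to the cap $e_1$, the edge $e_2$ dies first. So $e_3=vw_3$ and $tw_1$ occur together in some fiber, where they cannot cross. No vertex lies beyond $w_1$, because $e_1$ is a cap of $V'$. Hence
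$$w_3<t<w_0,$$
contradicting (1). ◇

### 3.1 The unknotted torus

We now produce caps from meridian discs. Call an embedded closed transversal *L-shaped* if it consists of two runs, one along a staircase of each direction. It has exactly two U-turns.

**Lemma 9.** *Suppose $V$ is a solid torus with an L-shaped meridian $m$. Then moves that change neither the tiling nor the caps of $V'$ produce a cap of $V$.*

**Proof.** *The disc.* Lift $m$ to the infinite cyclic cover of $\mathcal T$ in which it is closed. Take the half-cylinder containing the negative ends of the leaves that $m$ crosses. Embed a long piece of it in $V$ as a spiral, starting at $m$ and nearly parallel to $\mathcal T$. Close it off with a meridian disc, and remove circles and extrema by the usual innermost disc argument in $V$ [BF]. This gives a tiled disc $D$ with $\partial D=m$.

Near $m$, the foliation of $D$ copies that of $\mathcal T$. So $D$ has no $\mathbf{aa}$-tiles. It has one $\mathbf{ab}$-tile, of matching sign, for each tile of $\mathcal T$ in which $m$ turns around a positive vertex. *Mark* the point where its singular leaf meets $m$. Since $D$ is pushed into $V$, the mark lies on the adjacent edge facing $V$.

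Thus each straight passage of $m$ through an edge facing $V$ carries exactly one mark. The marks have one sign along one run and the opposite sign along the other. Call a segment of $m$ *plain* if it joins two consecutive marks of the same run.

*Simplification.* Call a vertex of $D$ *interior* if no $\mathbf a$-arc ends there. An interior vertex of valence two can be removed by Lemma 2 and a cap removal. An interior vertex of valence three has two adjacent tiles of the same sign. Unless both are $\mathbf{ab}$-tiles, flip the edge between them so that the new diagonal does not end on $m$. The valence becomes two, and we remove the vertex.

All these walls lie in $V$, so the tiling of $\mathcal T$ and the caps of $V'$ are preserved. Marks may be deleted, but none is created or moved to another edge. Continue as long as possible.

If a straight passage through an edge facing $V$ has lost its mark, the $\mathbf a$-arcs along it shield that edge, and Lemma 6(a) finishes the proof. So assume that any lost marks lay on a U-turn.

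*Counting.* Suppose some mark remains. Let $\alpha$ and $\beta$ count the families of $\mathbf a$-arcs and $\mathbf b$-arcs at a vertex of $D$. Then $\beta\ge\alpha$, and $\chi(D)=1$ gives
$$\sum(4-2\alpha-\beta)=4 .$$
Each remaining interior vertex of valence three has an edge between two $\mathbf{ab}$-tiles of the same sign. Transfer its contribution of $1$ to the other end of that edge. Now only vertices with $\alpha=\beta=1$ can contribute positively. Such a vertex contributes at most $1$ if its two saddles have opposite signs, and at most $2$ otherwise.

If marks of both signs remain, exactly two segments between marks are not plain, and each has ends of opposite signs. Otherwise just one segment is not plain. Either way these segments account for at most $2$. So some vertex $u$ with $\alpha=\beta=1$ has its $\mathbf a$-arcs along a plain segment.

*The cap.* That segment crosses edges $f_0,f_1,f_2$ and passes straight through $f_1$, which faces $V'$. Write $f_1=vw$, where $f_0$ ends at $w$ and $f_2=vw'$. Let $I$ be the interval of $\mathbf A$ on the $V$ side of $f_1$, so that $u\in I$.

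Let $s$ be the other end of the $\mathbf b$-arcs at $u$. If $s$ lay in $I$, both partners of the edge $us$ would lie on the same side of it, since they are $\mathbf a$-arcs ending on $f_0$ and $f_2$. Its saddles would then have opposite signs. The segment is plain, so $s\notin I$.

Discard all of $D$ except the leaves at $u$, and order $\mathbf A$ from $u$ toward $w$. As in (∗), a point just after $u$ sees $w^*$, $w'^*$ and $s^*$ in turn, and $w^*$ is the nearest. Any three points in cyclic succession can be listed monotonically. So Lemma 2 transfers all vertices between $u$ and $w$ out of $I$. The symmetric argument does the same between $v$ and $u$. Now $f_1$ is a cap of $V$.

Finally, suppose no mark remains. Then $D$ is radial about a vertex $u$, and both U-turns of $m$ face $V$ while no other edge of $m$ does. So $m$ crosses just four edges $f_0,\dots,f_3$, where $f_1$ and $f_3$ have the same ends. The last argument applies with $s$ omitted. ◇

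**Proposition 10.** *If $\mathcal T$ is unknotted, then $K$ can be moved to a braided cable of an unknot.*

**Proof.** Let $\mu,\mu'$ be the meridians of the two sides. They form a basis of $\Lambda$. Orient them so that $\mathcal T$ induces the framing $ij$ on the curve $i\mu+j\mu'$.

The singular leaves joining positive vertices through saddles of sign $\delta$ form closed curves. These are parallel to the rows for one value of $\delta$ and to the columns for the other. Each is an arc presentation. Along it, the normal to $\mathcal T$ is tangent to $\mathbf A$ at the vertices and rotates through $\delta\,\partial_\theta$ at the saddles. So $\mathcal T$ induces on it the Thurston–Bennequin framing for $dz+\delta\rho^2d\theta$. If its class is $i\mu+j\mu'$, then (C) gives
$$\delta\, ij\le|ij|-|i|-|j|,\qquad\text{so}\qquad \delta\, ij<0 .$$

Hence the lines through $\mu$ and $\mu'$ separate the two coordinate axes. After changing signs and names, $\mu=(a,b)$ and $\mu'=(c,-d)$ with $a,b,c,d>0$.

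Suppose $i\mu+j\mu'$ lies in $[0,a]\times[0,b]$. If $j\ne0$, one coordinate forces $i\le0$ and the other forces $i\ge1$. So this rectangle contains no point of $\Lambda$ except $0$ and $\mu$. The path along two of its sides is therefore embedded in $\mathcal T$, and is an L-shaped meridian. The same holds for $\mu'$.

Apply Lemma 9 to each side in turn, and then Proposition 8. ◇

## 4 Proof of Theorem 1

We need one calculation. Let $\beta_{s,t}$ be the positive braid in which a bundle of $s$ strands crosses the $t$ strands to its right, and put $\gamma=\sigma_{s-1}\cdots\sigma_1$. Then
$$\beta_{s,t}=\beta_{s,t-1}\,\sigma_{s+t-1}\cdots\sigma_t .$$
If the $t$ strands are outermost and take part in no other crossing, we can destabilize at $\sigma_{s+t-1}$. Sliding the remaining letters back along the bundle leaves $\gamma\,\beta_{s,t-1}$. So $t$ destabilizations replace $\beta_{s,t}$ by $\gamma^t$. The mirror statement also holds. This has two consequences.

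First, *if $X$ reduces to $X'$, each braided cable of $X$ reduces to a braided cable of $X'$.* An exchange move of $X$ becomes a weighted exchange move. A destabilization becomes the case $s=t$ above, once the twisting of the cable has been combed off the trivial loop.

Second, for $r>s>0$ the torus braid $(\sigma_1\cdots\sigma_{r-1})^s=\gamma^s\beta_{s,r-s}$ reduces to the $s$-strand torus braid $\gamma^r$.

Now induct on $h$. Reduce $K$ until it is irreducible, and place it on a peripheral torus $\mathcal T$ of $K_{h-1}$ as in §2.

If $h=1$, Proposition 10 moves $K$ to a braided cable of an unknot. By (B) and the first consequence, $K$ reduces to a braided cable of the 1-braid. By the second, it reduces to the standard braid. Thus torus knots are exchange reducible.

Let $h\ge2$, so that only one side of $\mathcal T$ is a solid torus. Suppose $K$ can be moved to a braided cable of its core $X$. Then $X$ represents $K_{h-1}$, since iterated torus knots are invertible. Apply the inductive hypothesis to $X$ and lift the reduction by the first consequence. Either alternative for $X$ gives the same alternative for $K$.

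If $K$ cannot be so moved, then by Propositions 4 and 8 it lies on a checkerboard torus whose caps all belong to one side. This is the position described after Theorem 1.

In the second alternative, the resulting knot is obtained from $K_1$ by the cablings $(p_2,q_2),\dots,(p_h,q_h)$. Proposition 11 gives the standard braid of $K_1$ the required presentation. ◇

**Remark.** The proof of Proposition 8 makes alternate edges of a staircase into caps one after another. In the standard cabling tori of [M2] they are all caps at once. We have not shown that this can be arranged.

## 5 Constructing interlocking presentations with homogeneous twisting

The construction extends Pinciu's eleven-block trefoil, which is reproduced in [M2].

**Proposition 11.** *For coprime $p,q\ge2$, the closures of $(\sigma_1\cdots\sigma_{p-1})^{\pm q}$ admit interlocking homogeneous twisting rectangular block presentations.*

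**Proof.** Reflecting $z$ handles the negative sign. Put $l=pq+p+q$, which is prime to both $p$ and $q$. Measure time and cyclic height in $\mathbb R/l\mathbb Z$. For $i\in\mathbb Z/l$ set
$$\theta_i=pi,\qquad z_i=qi .$$
Let $R_i$ be a block running alongside the height interval $[z_i,z_i+q]$ during the time interval $[\theta_i,\theta_i+p]$.

The differences $(\theta_j-\theta_i,\;z_j-z_i)$ form the lattice spanned by $(p,q)$ and $(1,-q-1)$. Its only points in $[-p,p]\times[-q,q]$ are $0$ and $\pm(p,q)$. So the blocks can be drawn disjointly, except for the corners shared by consecutive ones. Their core is the $(p,q)$ torus braid.

The leaf $\lambda_i$ has heights $z_i-q,\ z_i,\ z_i+q$. Since $2q<l$, these triples all have the same cyclic orientation, so the twisting is homogeneous.

If a leaf has middle height $z$, the leaf one time unit later has middle height $z-q-1$. Since $q\ge2$,
$$z-q<z-1<z\qquad\text{and}\qquad z-q-1<z-q<z-1 .$$
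These inequalities say that each leaf obstructs the next one in time. Between $\lambda_i$ and $\lambda_{i+1}$ there are $p-1\ge1$ such leaves, and they form the required chain. ◇
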